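\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\large A Weinberg bound on the $\pi\pi$ scattering lengths\\
in the linear sigma model at arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the two-flavour linear sigma model on a lattice, with no expansion in loops or in
the pion mass $m$, the $S$-wave scattering lengths satisfy $a^{(2)}_0\le 0$ and, in the
absence of a two-pion bound state, $a^{(0)}_0+2a^{(2)}_0\ge 3\Gamma^2/(32\pi mD)$.
Here $\Gamma$ is the pion sigma term, and $D$ is fixed by the condensate and its
susceptibility. Weinberg's values saturate the second bound in the chiral limit.
\end{abstract}

\section{Introduction}

Current algebra predicts [1]
\begin{equation}
a^{(0)}_0=\frac{7m}{32\pi F_\pi^2},\qquad a^{(2)}_0=-\frac{m}{16\pi F_\pi^2},
\qquad m\equiv m_\pi .
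\label{weinberg}
\end{equation}
The corrections are usually found from chiral perturbation theory [2], supplemented by
the Roy equations [3]. Shabalin [4] obtained the scattering lengths without the chiral
expansion, from the tree diagrams of a Lagrangian in which the pions have scalar
partners. Related tree calculations are given in [5], and the one-loop amplitude of the
linear sigma model in [6]. With realistic scalar masses, however, these Lagrangians are
strongly coupled. One would therefore like to know what they imply when no diagrams are
omitted.

The exact results available so far do not involve the scale $m/F_\pi^2$. Analyticity and
unitarity give $(a^{(0)}_0+2a^{(2)}_0)/3>-1.75\,m^{-1}$ in any theory without bound
states [7]. Arguments based on QCD inequalities [8] concern signs, in the $I=2$ channel
or in channels with additional flavours. For the two-component field, Dunlop and Newman
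[9] bounded the longitudinal propagator from below in terms of the square of the
transverse one. This indicates attraction but does not give its strength.

In this paper the attraction is bounded from below, at every coupling, by a quantity
that reduces to the current-algebra value in the chiral limit. We know of no earlier bound
of this kind.

We use the $SU(2)_L\otimes SU(2)_R$ counterpart of the Lagrangian of [4], with the field
$\phi=(\sigma,\pi^1,\pi^2,\pi^3)$. To define it beyond perturbation theory we put it on a
periodic Euclidean lattice $L^3\times N$ of unit spacing:
\begin{equation}
S=\sum_x\Big[\frac12\sum_\mu(\phi_{x+\mu}-\phi_x)^2
+\lambda(\phi_x^2-\nu)^2-h\sigma_x\Big].
\label{action}
\end{equation}
The parameters $\lambda>0$, $h>0$ and $\nu\in\mathbb R$ are arbitrary. We write $V=L^3$,
and take $N\to\infty$ first. The transfer matrix of (\ref{action}) is a positive operator
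of trace class with a simple largest eigenvalue. After division by this eigenvalue it is
denoted $e^{-H}$, and the vacuum is denoted $\Omega$.

Let $\Phi(t)=(\Sigma(t),\vec\Pi(t))$ be the sum of $\phi_x$ over the time slice $t$, and
let $\Pi$ be the third component of $\vec\Pi$. With
$\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$, put
\begin{equation}
G(t)=\langle\Pi(0)\Pi(t)\rangle,\qquad
C^{(I)}(t)=\langle O^{(I)}(0);O^{(I)}(t)\rangle,
\end{equation}
where the operators of isospin $I=0,2$ are
\begin{equation}
O^{(0)}=\tfrac13\,\vec\Pi\cdot\vec\Pi-\Sigma/h,\qquad
O^{(2)}=\Pi^2-\tfrac13\,\vec\Pi\cdot\vec\Pi .
\end{equation}
Each of these correlators is a sum of decaying exponentials with nonnegative
coefficients. The lowest energy in $G$ is the pion mass $m$, and the lowest energy in
$C^{(I)}$ is called $E^{(I)}$. We also need
\begin{equation}
v=\langle\sigma_x\rangle,\qquad
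\Gamma=h\frac{\partial m^2}{\partial h},\qquad
D=hv+h^2\frac{\partial v}{\partial h}.
\label{GD}
\end{equation}
The sigma term $\Gamma$ and the quantity $D$ do not depend on the normalization of $\phi$.

Our inequalities for the correlators, (\ref{I2}) and (\ref{exact}) below, hold for every
$L$ with no assumptions. To speak of scattering lengths, we assume that the theory has
the usual particle structure as $L\to\infty$.
\begin{itemize}
\item[(A)] {\it The pion is an isolated particle.} Among the zero-momentum states with
$I=1$, $I_3=0$, the level $m$ has a single eigenvector $|\pi\rangle$, and the other levels
lie above $m+\Delta$. The residue $c^2=|\langle\pi|\Pi|\Omega\rangle|^2$ is at least $zV$.
The constants $\Delta,z>0$ do not depend on $L$. The quantities $m$, $\Gamma$, $D$ have
finite limits, those of $m$ and $D$ being positive.
\item[(B)] {\it The lowest two-pion levels are scattering states.} The limits
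\begin{equation}
d_I=\lim_{L\to\infty}V\,(E^{(I)}-2m)=-\frac{4\pi}{m}\,a^{(I)}_0
\label{luscher}
\end{equation}
exist and are finite.
\end{itemize}
Equation (\ref{luscher}) is L\"uscher's formula [10], with the convention that a positive
scattering length means attraction. It applies when there is no bound state at or below
threshold. As is customary, we use it as the definition of $a^{(I)}_0$ at finite lattice
spacing.

Under (A) and (B) we shall prove that
\begin{equation}
a^{(2)}_0\le0,\qquad\qquad
a^{(0)}_0+2a^{(2)}_0\ \ge\ \frac{3\,\Gamma^2}{32\pi mD}.
\label{main}
\end{equation}
The second inequality is the main result. The channel $I=2$ is treated first, then the
neutral pions, and the two are combined to bound $a^{(0)}_0$.

\section{The scattering length $a^{(2)}_0$}

We need the Lee--Yang theorem for four components, proved recently by Liu and by Sun
[11]. It concerns unit vectors $n_x$ on a finite graph, with the weight
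$\exp(\sum J_{xy}\,n_x\cdot n_y+\sum k_x\cdot n_x)$, $J_{xy}\ge0$, and complex fields
$k_x$. It states that the partition function is nonzero if, for some fixed real unit
vector $e$,
\begin{equation}
{\rm Re}\,(e\cdot k_x)>|\,{\rm Im}\,k_x^{\perp}|\quad\mbox{for all }x,
\label{LY}
\end{equation}
where $k^\perp_x$ is the part of $k_x$ orthogonal to $e$. The lattice $|\phi|^4$ field is
a limit of such ferromagnets, $\phi_x$ being a rescaled sum of unit vectors [9]. By
Hurwitz's theorem, the same statement therefore holds for (\ref{action}) with $h\sigma_x$
replaced by $k_x\cdot\phi_x$.

We pass from zeros to moments by Newman's method [12]. Let $\Pi_\pm$ be the slice sums of
$\pi^1\pm i\pi^2$. At finite $N$, conservation of $I_3$ gives
\begin{equation}
\big\langle e^{\zeta\Pi_+(0)+\zeta\Pi_-(t)}\big\rangle
=\sum_{n\ge0}\frac{M_n}{(n!)^2}\,\zeta^{2n},\qquad
M_n=\langle\Pi_+(0)^n\,\Pi_-(t)^n\rangle .
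\label{gen}
\end{equation}
Take $e$ along $\pi^1$. For ${\rm Re}\,\zeta>0$ the fields in (\ref{gen}), together with
the real field $h$, satisfy (\ref{LY}) once $\varepsilon e$ with $\varepsilon>0$ is added
at every site. Letting $\varepsilon\to0$ and using Hurwitz's theorem again, we find that
(\ref{gen}) has no zeros with ${\rm Re}\,\zeta>0$.

As a function of $\zeta^2$, it thus has only negative zeros. The quartic potential makes
its order in $\zeta^2$ at most $2/3$. By Hadamard's theorem it equals
$\prod_j(1+b_j\zeta^2)$ with $b_j>0$. Hence
\[
\frac{M_2}{4}=\sum_{i<j}b_ib_j\le\frac12\Big(\sum_j b_j\Big)^2=\frac{M_1^2}{2}.
\]
Isospin symmetry gives $M_1=2G$ and $M_2=6C^{(2)}$. Letting $N\to\infty$, we obtain
\begin{equation}
C^{(2)}(t)\le\tfrac43\,G(t)^2 .
\label{I2}
\end{equation}
At $h=0$ this is an inequality of the Gaussian type known from [13]. It implies
$E^{(2)}\ge2m$ in every box, and so, by (\ref{luscher}),
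\begin{equation}
a^{(2)}_0\le0 .
\label{a2}
\end{equation}
The tree value $-0.0429\,m^{-1}$ of [4] and the value $-0.0444(10)\,m^{-1}$ of [3] both
have this sign.

\section{The scattering length of the neutral pions}

The $\pi^0\pi^0$ scattering length is $(a^{(0)}_0+2a^{(2)}_0)/3$. We first show that a
product of two partition functions is a positive kernel. The Cauchy--Schwarz inequality
for this kernel then bounds the four-pion function by the square of the $\sigma\pi\pi$
function. Finally, both functions are put on the mass shell.

\subsection*{A positive kernel}

For real functions $s_x,p_x$ on the finite lattice, let $Z(s,p)$ be the partition function
in which the symmetry-breaking term is rescaled and chirally rotated:
\begin{equation}
h\sigma_x\ \longrightarrow\ h\,e^{s_x}(\sigma_x\cos p_x+\pi^3_x\sin p_x).
\label{rot}
\end{equation}
We claim that
\begin{equation}
Z(s+s',p+p')\,Z(s+s',p-p')=\sum_j w_j\,F_j(s,p)\,F_j(s',p'),
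\label{kernel}
\end{equation}
with real functions $F_j$ and constants $w_j\ge0$.

The proof uses Ginibre's doubling of the angles, which was applied to interactions with
phases by Messager, Miracle-Sol\'e and Pfister [14]. The four components are handled as
in [15]. The idea of applying Cauchy--Schwarz to such a product comes from the work of
Regev and Stephens-Davidowitz on Gaussian sums over lattices [16].

Put $\sigma+i\pi^3=\rho e^{i\theta}$ and $\pi^1+i\pi^2=re^{i\vartheta}$, and mark the
variables of the second factor in (\ref{kernel}) by tildes. At each site substitute
\[
\theta=\alpha+\beta,\qquad\tilde\theta=\alpha-\beta,\qquad
\vartheta=\gamma-\delta,\qquad\tilde\vartheta=\gamma+\delta .
\]
If $\alpha,\beta,\gamma,\delta$ are independent and uniform on the circle, so are the four
original angles. With $\alpha_{xy}=\alpha_x-\alpha_y$, and similarly for the other angles,
a bond contributes to the exponent
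\begin{align}
\phi_x\cdot\phi_y+\tilde\phi_x\cdot\tilde\phi_y
={}&(\tilde\rho_x\tilde\rho_y+\rho_x\rho_y)\cos\alpha_{xy}\cos\beta_{xy}\nonumber\\
&+(\tilde\rho_x\tilde\rho_y-\rho_x\rho_y)\sin\alpha_{xy}\sin\beta_{xy}\nonumber\\
&+(r_xr_y+\tilde r_x\tilde r_y)\cos\gamma_{xy}\cos\delta_{xy}\nonumber\\
&+(r_xr_y-\tilde r_x\tilde r_y)\sin\gamma_{xy}\sin\delta_{xy}.
\label{bond}
\end{align}
The two terms (\ref{rot}) at a site contribute
\begin{equation}
\begin{split}
&h(\tilde\rho+\rho)\,[e^{s}\cos(\alpha-p)]\,[e^{s'}\cos(\beta-p')]\\
&\qquad+h(\tilde\rho-\rho)\,[e^{s}\sin(\alpha-p)]\,[e^{s'}\sin(\beta-p')].
\end{split}
\label{site}
\end{equation}
Every term in (\ref{bond}) and (\ref{site}) is a product of a radial coefficient, a real
function of $(\alpha,\gamma,s,p)$, and the same function of $(\beta,\delta,s',p')$. The
radial coefficients are polynomials with nonnegative coefficients in
\[
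\rho^\pm=\tilde\rho\pm\rho,\qquad r^\pm=r\pm\tilde r,
\]
because
$\tilde\rho_x\tilde\rho_y\pm\rho_x\rho_y=\frac12(\rho^+_x\rho^\pm_y+\rho^-_x\rho^\mp_y)$,
and likewise for $r$.

The rest of the action is a sum of one-site terms
$U(\phi^2)=\lambda(\phi^2-\nu)^2+4\phi^2$. For these,
\begin{equation}
U(\rho^2+r^2)+U(\tilde\rho^2+\tilde r^2)=U_0-\lambda\,\rho^+\rho^-r^+r^-,
\label{U0}
\end{equation}
where $U_0$ is invariant under each of the exchanges $\rho\leftrightarrow\tilde\rho$ and
$r\leftrightarrow\tilde r$ separately.

Now expand the exponentials of (\ref{bond}), of (\ref{site}) and of
$\lambda\rho^+\rho^-r^+r^-$. The series can be integrated term by term, since
$U_0-\lambda|\rho^+\rho^-r^+r^-|$ grows quartically and the other terms at most
quadratically. In each term the angular integrals give a product $F_j(s,p)F_j(s',p')$.
The radial integral is a nonnegative combination of products of one-site integrals
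\[
\int(\rho^+)^{n_1}(r^+)^{n_2}(\rho^-)^{n_3}(r^-)^{n_4}\,e^{-U_0}\,
\rho\tilde\rho\,r\tilde r\;d\rho\,d\tilde\rho\,dr\,d\tilde r .
\]
By the two exchange symmetries, such an integral vanishes unless $n_3$ and $n_4$ are both
even, in which case it is positive. This proves (\ref{kernel}).

\subsection*{The inequality for the correlators}

Let $W=\ln Z$. It is even in $p$, by the reflection $\pi^3\to-\pi^3$. Multiplying
(\ref{kernel}) by $Z(0,0)^2Z(s,p)^{-2}Z(s',p')^{-2}$, we see that $e^{Q}$ is a positive
semidefinite kernel, where
\[
Q=W(s+s',p+p')+W(s+s',p-p')-2W(s,p)-2W(s',p')+2W(0,0).
\]
The function $Q$ vanishes when either of its arguments $(s,p)$, $(s',p')$ is zero.
Moreover, $\partial_p\partial_{p'}Q=0$ at the origin.

Let $\partial_u$ be the derivative with respect to $s$ in a direction $u$. Let
$\partial_f,\partial_g$ be derivatives with respect to $p$ in directions $f,g$. Apply
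$\partial_u$ or $\partial_f\partial_g$ to each argument of $e^Q$ at the origin. Derivatives
are limits of finite differences, so the resulting matrix is positive semidefinite. By
the two properties of $Q$ just noted, only the term of $e^Q$ linear in $Q$ contributes:
\begin{equation}
2\begin{pmatrix}W_{uu}&W_{ufg}\\ W_{ufg}&W_{ffgg}\end{pmatrix}\ge0 .
\label{gram}
\end{equation}

Choose for $f$ and $g$ the indicator functions of the time slices $0$ and $t$. Choose for
$u$ the indicator function of a set $\mathcal J\subset\{1,\dots,t-1\}$ of $n\ge1$ slices.
According to (\ref{rot}), $\partial_f$ inserts $h\Pi(0)$ into $Z$, and $\partial_f^2$ inserts
$h^2\Pi^2-h\Sigma=h^2(O^{(0)}+O^{(2)})$ at time $0$. The cross-correlator of $O^{(0)}$ and
$O^{(2)}$ vanishes by isospin symmetry. Thus
\begin{align*}
W_{ffgg}&=h^4\big[C^{(0)}(t)+C^{(2)}(t)-2G(t)^2\big],\\
W_{ufg}&=h^3\sum_{\tau\in\mathcal J}\langle\Pi(0)\Pi(t);\Sigma(\tau)\rangle,\\
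W_{uu}&=nVhv+h^2\sum_{\tau,\tau'\in\mathcal J}\langle\Sigma(\tau);\Sigma(\tau')\rangle .
\end{align*}
Let $N\to\infty$. Positivity of the transfer matrix gives
$\langle\Sigma(\tau);\Sigma(\tau')\rangle\ge0$, and the sum of this correlator over all
$\tau'$ is $V\partial v/\partial h$. Hence $W_{uu}\le nVD$, and (\ref{gram}) yields
\begin{equation}
C^{(0)}(t)+C^{(2)}(t)\ \ge\ 2G(t)^2+\frac{h^2}{nVD}
\Big(\sum_{\tau\in\mathcal J}\langle\Pi(0)\Pi(t);\Sigma(\tau)\rangle\Big)^2 .
\label{exact}
\end{equation}

\subsection*{Passage to the mass shell}

Two estimates are needed to control the dependence on the volume. Constants below may
depend on $\lambda,\nu,h$, but not on $L$.

Let $T(k)$ be the unnormalized transfer matrix in a uniform real field $k$, so that
$T(k+j)=e^{j\cdot\Phi/2}T(k)e^{j\cdot\Phi/2}$. For bounded $k$ we have
$\ln\|T(k)\|=O(V)$. The upper bound holds because the potential per site is bounded below,
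and the lower bound follows from a product trial function. Using
$\|XX^\dagger\|=\|X^\dagger X\|$, we get, for bounded real $j$,
\begin{equation}
\|e^{-H/2}e^{j\cdot\Phi}e^{-H/2}\|\le e^{KV}
\label{expbound}
\end{equation}
with a constant $K$. Put $\hat\Sigma=\Sigma-Vv$. Since
$|\Sigma|\le KV+e^{-KV}(e^{\Sigma}+e^{-\Sigma})$, we obtain the first estimate,
\begin{equation}
\|e^{-H/2}\hat\Sigma\,e^{-H/2}\|=O(V).
\label{opbound}
\end{equation}

Next consider $\langle e^{j\cdot\Phi(0)+j'\cdot\Phi(t)}\rangle$ for $t\ge1$ and complex
$j,j'$ whose components are smaller than $h/4$ in modulus. It has no zeros, by (\ref{LY})
with $e$ along $\sigma$, and by Hurwitz's theorem for the limit $N\to\infty$. Its modulus
is at most $e^{2KV}$, by (\ref{expbound}). The Borel--Carath\'eodory and Cauchy
inequalities, applied to its logarithm, show that every joint cumulant of $\Phi(0)$ and
$\Phi(t)$ is $O(V)$. This gives the second estimate,
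\begin{equation}
G(0)=O(V),\quad C^{(0)}=\tfrac23G^2+O(V),\quad C^{(2)}=\tfrac43G^2+O(V).
\label{cluster}
\end{equation}

Now assume (A) and (B). Fix $y>0$, and in (\ref{exact}) take
\[
t=\lfloor yV\rfloor,\qquad\mathcal J=\{L,\dots,t-L\},
\]
so that $n/V\to y$ as $L\to\infty$.

Consider first the right side. By (A) and (\ref{cluster}), the vector $\xi=\Pi\Omega$ has
$\|\xi\|^2=O(c^2)$. Separate its component along $|\pi\rangle$ and use (\ref{opbound}) for
the remainder. Uniformly in $\tau\in\mathcal J$,
\begin{align*}
\langle\Pi(0)\Pi(t);\Sigma(\tau)\rangle
&=\langle\xi|e^{-\tau H}\hat\Sigma\,e^{-(t-\tau)H}|\xi\rangle\\
&=c^2e^{-mt}\big[\langle\pi|\hat\Sigma|\pi\rangle+O(Ve^{-\Delta L})\big].
\end{align*}
Since $\partial T/\partial h=\frac12(\Sigma T+T\Sigma)$, the Feynman--Hellmann formula gives
\[
h\langle\pi|\hat\Sigma|\pi\rangle=-h\frac{\partial m}{\partial h}=-\frac{\Gamma}{2m}.
\]
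Also $G(t)\ge c^2e^{-mt}$. The right side of (\ref{exact}) is therefore at least
\begin{equation}
2c^4e^{-2mt}\Big[1+\frac{y\,\Gamma^2}{8m^2D}+o(1)\Big].
\label{right}
\end{equation}

For the left side, fix a time $t_0\ge1$. The spectral representation gives
$C^{(I)}(t)\le C^{(I)}(t_0)\,e^{-E^{(I)}(t-t_0)}$, and
$G(t_0)=c^2e^{-mt_0}[1+O(e^{-\Delta t_0})]$ uniformly in $L$. The terms $O(V)$ in
(\ref{cluster}) are negligible at fixed $t_0$, because $c^4\ge z^2V^2$. By (\ref{luscher}),
the left side of (\ref{exact}) is thus at most
\begin{equation}
2c^4e^{-2mt}\Big[\tfrac13e^{-yd_0}+\tfrac23e^{-yd_2}\Big]
\big[1+O(e^{-\Delta t_0})+o(1)\big].
\label{left}
\end{equation}

Compare (\ref{left}) with (\ref{right}), letting first $L\to\infty$ and then
$t_0\to\infty$. For every $y>0$,
\[
\tfrac13e^{-yd_0}+\tfrac23e^{-yd_2}\ \ge\ 1+\frac{y\,\Gamma^2}{8m^2D}.
\]
The two sides agree at $y=0$, so their derivatives there satisfy
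$-(d_0+2d_2)/3\ge\Gamma^2/(8m^2D)$. By (\ref{luscher}), this is
\begin{equation}
a^{(0)}_0+2a^{(2)}_0\ \ge\ \frac{3\,\Gamma^2}{32\pi mD},
\label{neutral}
\end{equation}
and the proof of (\ref{main}) is complete.

\section{The scattering length $a^{(0)}_0$}

Inequalities (\ref{I2}) and (\ref{exact}) give $C^{(0)}\ge\frac23G^2$. Hence
$E^{(0)}\le2m\le E^{(2)}$ in every box, independently of (A) and (B). For the scattering
lengths, (\ref{a2}) and (\ref{neutral}) give
\begin{equation}
a^{(0)}_0\ \ge\ 2\,|a^{(2)}_0|+\frac{3\,\Gamma^2}{32\pi mD}.
\label{a0}
\end{equation}
We now compare the bound with the standard approximations. None of them was used in the
proof.

{\it Chiral limit.} When the symmetry is spontaneously broken and $h\to0$, the soft-pion
relations give $\Gamma\simeq m^2$ and $D\simeq hv\simeq F_\pi^2m^2$. In units of
$m/(32\pi F_\pi^2)$, the values (\ref{weinberg}) turn (\ref{a0}) into $7\ge4+3$. Given
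these low-energy theorems, the numerical coefficient in (\ref{neutral}) cannot be
increased.

{\it Leading logarithms.} Let $M^2\propto h$ and $F$ be the lowest-order values of $m^2$
and $F_\pi$, and let $\ell=(M/4\pi F)^2\ln(\Lambda^2/M^2)$. The one-loop formulae of [2]
give $\Gamma=M^2(1-\ell)$ and $D=F^2M^2(1+3\ell)$, and
\[
m\,(a^{(0)}_0+2a^{(2)}_0)=\frac{3M^2}{32\pi F^2}(1+10\ell),\qquad
\frac{3\Gamma^2}{32\pi D}=\frac{3M^2}{32\pi F^2}(1-5\ell).
\]
The first correction thus separates the two sides in the direction required by
(\ref{neutral}).

{\it Tree diagrams.} Put $\kappa=m^2/m_\sigma^2$. At this order $v=F_\pi$, $m^2=h/v$ and
$\partial v/\partial h=1/m_\sigma^2$. The amplitude of [4] with one isoscalar then turns
(\ref{neutral}), in units of $3m/(32\pi F_\pi^2)$, into
\begin{equation}
\frac{(1-\kappa)(1+8\kappa)}{1-4\kappa}\ \ge\ \frac{(1-\kappa)^2}{1+\kappa}.
\end{equation}
This is true for $m_\sigma>2m$ and becomes an equality as $m_\sigma\to\infty$. It is false
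for $m<m_\sigma<2m$, when the $\sigma$ lies below threshold. The exclusion of bound states
in (B) is therefore necessary.

{\it Numerical size.} With $F_\pi=93$ MeV, the lowest-order value of the right side of
(\ref{neutral}) is $0.067\,m^{-1}$. The left side is $0.103\,m^{-1}$ in [4] and
$0.131\,m^{-1}$ in [3]. The bound of [7], which applies to a wider class of theories,
allows this combination to be as low as $-5.25\,m^{-1}$.

\section{Conclusion}

The linear sigma model constrains the $S$-wave scattering lengths without any
approximation. At every coupling and pion mass for which (A) and (B) hold,
\begin{equation}
a^{(2)}_0\le0,\qquad
a^{(0)}_0\ \ge\ 2\,|a^{(2)}_0|+\frac{3}{32\pi m}\,
\frac{(h\,\partial m^2/\partial h)^2}{hv+h^2\,\partial v/\partial h}.
\end{equation}
Weinberg's formula for neutral pions thus becomes an exact lower bound when
$m^2/F_\pi^2$ is replaced by $\Gamma^2/D$. The bound involves only the pion mass and the
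condensate as functions of $h$. Neither the coupling nor the cutoff appears in it
explicitly.

The result concerns the two-flavour model. We have not proved it for the full
$U(3)_L\otimes U(3)_R$ Lagrangian of [4] or for QCD, and it says nothing about
$a^{(1)}_1$. It does not sharpen the numerical determination [3] of the physical
scattering lengths.

\end{document}
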